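\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp resolvent asymptotics for non-selfadjoint semiclassical operators with double characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}: We consider $h$-pseudodifferential operators whose principal symbol has a non-negative real part and finitely many zeros, all double and with trivial singular spaces. We prove the subelliptic resolvent estimate of Hitrik and Pravda-Starov without their sector condition on the Taylor remainder, and we extend it to a logarithmically larger region. Both the estimate and the region are optimal. We also compute the resolvent norm from ordinary differential operators along the Hamilton flow of the imaginary part of the symbol. This gives the norm up to a factor $1+o(1)$ in the subelliptic region, by a formula that needs no finite type hypothesis, and gives its exponential rate of growth beyond that region.

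\tableofcontents

\section{Introduction}

Let $P=P^w(x,hD_x;h)$, $0<h\le1$, be the semiclassical Weyl quantization of a symbol $P(x,\xi;h)\sim\sum_{j\ge0}h^jp_j(x,\xi)$ on $\R^{2n}$. Throughout, we write
\[
p_0=a+ib,\qquad z=r+i\lambda,
\]
and assume that $a\ge0$. We study the size of $(P-z)^{-1}$ near the imaginary axis when $p_0$ has finitely many zeros, all of them double. In this situation Hitrik and Pravda-Starov \cite[Theorem 1.2]{HP3} proved that
\begin{equation}\label{HP}
h^{\frac{2k_0}{2k_0+1}}|z|^{\frac1{2k_0+1}}\|u\|\le C\|(P-z)u\|
\end{equation}
when $Ch\le|z|\le1/C$ and $r\le C^{-1}h^{\frac{2k_0}{2k_0+1}}|z|^{\frac1{2k_0+1}}$. The integer $k_0$ is recalled below. They assume that, near each zero, the difference between $p_0$ and its quadratic approximation takes its values in a closed sector contained in $\{\Re w>0\}\cup\{0\}$. This excludes every non-zero cubic term, and they suggested that the assumption might be only technical.

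In the first of our results we remove this assumption and enlarge the region. In the others we replace the upper bound by asymptotic formulas. These show in what sense \eqref{HP} is optimal, and give the true size of the resolvent for the operators for which it is not.

\subsection{Quadratic forms and their singular spaces}

Let $q$ be a complex quadratic form on $\R^{2n}$ with $\Re q\ge0$, and let $F$ be its Hamilton map, so that $H_q(X)=2FX$. Here $H_q=q'_\xi\cdot\partial_x-q'_x\cdot\partial_\xi$. Put $V_{-1}=\R^{2n}$ and
\[
V_j=\R^{2n}\cap\bigcap_{l=0}^j\operatorname{Ker}\big[\Re F(\Im F)^l\big].
\]
The singular space of $q$, introduced in \cite{HP1}, is $V_{2n-1}$. When it is $\{0\}$, we call the least $k_0$ with $V_{k_0}=\{0\}$ the \emph{index} of $q$.

Write $\Re q(X)=|AX|^2$ and $H=2\Im F$. Then $V_j=\bigcap_{l\le j}\operatorname{Ker}AH^l$ and $\Re q(e^{tH}X)=|Ae^{tH}X|^2$. So $X\in V_j$ exactly when the derivatives of this function of order at most $2j$ vanish at $t=0$. By homogeneity, a form of index at most $k_0$ satisfies
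\begin{equation}\label{quad}
\sum_{l=0}^{2k_0}\big|H_{\Im q}^l\Re q(X)\big|\asymp|X|^2 .
\end{equation}

\subsection{Statement of the main results}

Let $m\ge1$ be an order function and assume that the expansion of $P$ holds in the class $S(m)$ of symbols all of whose derivatives are $O(m)$; see \cite{DS}. The domain of $P$ is the associated Sobolev space $H(m)$. We assume that
\begin{equation}\label{hyp}
|p_0(X)|\ge \frac{m(X)}C\ \text{ for }|X|\ge C,\qquad p_0^{-1}(0)=\{X_1,\dots,X_N\},\qquad dp_0(X_j)=0 .
\end{equation}
This is weaker than the corresponding hypotheses of \cite{HP3}, where $a$ itself is elliptic at infinity and has finitely many zeros. Let $q_j$ be the quadratic approximation of $p_0$ at $X_j$. If the singular spaces of the $q_j$ are trivial, let $k_0$ be the largest of their indices and set
\[
k=2k_0,\qquad \kappa=h^{\frac k{k+1}}|z|^{\frac1{k+1}} .
\]
When $k=0$ and $0\le t<1$, we read $t^{1/k}$ as $0$.

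\begin{theo}\label{T1}
Assume $a\ge0$ and \eqref{hyp}, and that all the $q_j$ have trivial singular space. There is $C\ge2$ such that, for every $M\ge1$ and all $0<h\le h_0(M)$, the region
\begin{equation}\label{region}
Ch\le|z|\le\frac1C,\qquad r\le\frac{|z|}C,\qquad r\le M\Big(h\log\frac1h\Big)^{\frac k{k+1}}|z|^{\frac1{k+1}}
\end{equation}
lies in the resolvent set of $P$, and in this region
\begin{equation}\label{main}
\|(P-z)^{-1}\|\le\frac C\kappa\exp\Big(C\,\frac{r_+}h\Big(\frac{r_+}{|z|}\Big)^{1/k}\Big),\qquad r_+=\max(r,0).
\end{equation}
\end{theo}

The exponential is bounded when $r\le O(\kappa)$, so this contains \eqref{HP}, with no condition on the Taylor remainder.

The asymptotic formulas are best stated for the operators whose symbol satisfies
\begin{equation}\label{class}
P(X;h)=p_0(X)+hp_*(X;h),\qquad a\ge0,\qquad \partial^\gamma p_0\in L^\infty\ \text{ for }|\gamma|\ge2,
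\end{equation}
with $p_*$ bounded in $S(1)$. We close $P$ from $\Sc(\R^n)$ and put
\[
s_P(z)=\inf\{\|(P-z)u\|:\ u\in\Sc(\R^n),\ \|u\|=1\}.
\]
On the resolvent set, $s_P(z)=\|(P-z)^{-1}\|^{-1}$. Let $\Phi_t=\exp(tH_b)$. To the trajectory through $X$ we attach the operator
\[
\Lo_X=h\partial_t+a(\Phi_tX)
\]
on the real line, and we define
\begin{align*}
\nu_h(X,r)&=\inf\{\|(\Lo_X-r)f\|_{L^2(\R)}:\ f\in C_0^\infty(\R),\ \|f\|=1\},\\
\mu_h(z)&=\inf_{X\in\R^{2n}}\big(\nu_h(X,r)^2+(b(X)-\lambda)^2\big)^{1/2}.
\end{align*}

\begin{theo}\label{T2}
Assume only \eqref{class}. There is $C>0$ such that for all $z\in\C$ and $0<h\le1$,
\[
|s_P(z)-\mu_h(z)|\le C\sqrt{h\,\big(h+|r|+\mu_h(z)\big)} .
\]
\end{theo}

In particular $s_P(z)/\mu_h(z)\to1$ when $\mu_h(z)/h\to\infty$ and $r=O(\mu_h(z))$. Nothing is assumed about the zeros of $a$, the critical points of $b$, or the singular spaces.

Further to the right, $s_P$ becomes smaller than this remainder. There we use the finite type condition
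\begin{equation}\label{FT}
|b|+|H_b^{k+1}a|\le C\sum_{j=0}^k|H_b^ja|\quad\text{on }\R^{2n},
\end{equation}
for some integer $k\ge0$, and the action
\[
\A(r+i\lambda)=\sup\Big\{\int_0^t\big(r-a(\Phi_{t'}X)\big)\,dt':\ b(X)=\lambda,\ t\ge0\Big\}.
\]
We set $\A=0$ if $b$ omits the value $\lambda$.

\begin{theo}\label{T3}
Assume \eqref{class} and \eqref{FT}, and let $0<\eta<1$. Write $\A_\pm=\A((1\pm\eta)r+i\lambda)$. There is $C>0$ such that the following holds for every $M\ge1$ and $0<h\le h_0(\eta,M)$. Suppose that
\[
Ch\le r\le|\lambda|/C,\qquad \A_+\le Mh\log(1/h).
\]
\begin{itemize}
\item[(i)] Every $z'=r'+i\lambda$ with $r'\le r$ is in the resolvent set of $P$, and
\[
\|(P-z')^{-1}\|\le Cr^{-1}e^{\A_+/h}.
\]
\item[(ii)] If $\A_-\ge h$, then
\[
\|(P-z)^{-1}\|\ge (Cr)^{-1}e^{\A_-/h}.
\]
\end{itemize}
\end{theo}

These two theorems apply to the operators of Theorem \ref{T1}. In Section \ref{S5} we modify the symbol away from the $X_j$ to obtain an operator $\widetilde P$ that satisfies \eqref{class}, \eqref{FT} with $k=2k_0$, and
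\begin{equation}\label{transfer}
s_P(z)=\big(1+O(h+|z|)\big)s_{\widetilde P}(z)+O(h^\infty),\qquad |z|\le1/C .
\end{equation}
Thus, with $\mu_h$ computed from the modified symbol, $\mu_h(z)\|(P-z)^{-1}\|\to1$ in the region \eqref{region} when $z\to0$, $|z|/h\to\infty$ and $r\le O(\kappa)$.

On the imaginary axis the order of magnitude can be read off from Poisson brackets.

\begin{coro}\label{C4}
{\rm(i)} Under \eqref{class} and \eqref{FT}, uniformly in $\lambda\in\R$ and $0<h\le1$,
\[
h+s_P(i\lambda)\asymp h+\inf_X\Big(|b(X)-\lambda|+\sum_{j=0}^k|h^jH_b^ja(X)|^{\frac1{j+1}}\Big).
\]
{\rm(ii)} Let $q$ be a quadratic form with $\Re q\ge0$, trivial singular space and index $k_0$. There are integers $1\le m_\pm\le2k_0+1$ such that
\[
\|(q^w(x,D_x)-i\lambda)^{-1}\|\asymp|\lambda|^{-1/m_\pm},\qquad\lambda\to\pm\infty .
\]
If $k_0\ge1$, then $m_\pm=2k_0+1$ exactly when $\pm\Im q$ takes a positive value on $V_{k_0-1}$.
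\end{coro}

For the Fokker--Planck symbol $x_2^2+\xi_2^2+i(x_2\xi_1-x_1\xi_2)$ one has $k_0=1$ but $m_\pm=2$. So the index alone does not determine the decay of the resolvent. As a statement about all symbols with a given $k_0$, however, Theorem \ref{T1} is optimal.

\medskip\noindent\textit{Example.} Let $k_0\ge1$, $n=k_0+1$, $\zeta_j=x_j+i\xi_j$, and
\[
q=|\zeta_1+\dots+\zeta_n|^2+i\sum_{j=1}^nj|\zeta_j|^2 .
\]
The operator $P=q^w(x,hD_x)$ satisfies \eqref{hyp} with $m=1+|X|^2$, as well as \eqref{class}. We have $a(\Phi_tX)=|\sum\zeta_je^{-2ijt}|^2$, so the index is $k_0$ by the Vandermonde determinant, and \eqref{FT} holds by \eqref{quad}. Since $b$ is positive definite, Corollary \ref{C4} and a dilation give $\|(P-i\lambda)^{-1}\|\asymp1/\kappa$ for $\lambda\ge Ch$.

Take $\zeta_j=c(-1)^j\binom{k_0}{j-1}$, with $c$ chosen so that $b=\lambda>0$. Then $a(\Phi_tX)=c^2|1-e^{-2it}|^k\le C\lambda t^k$, so $\A(r+i\lambda)\ge r(r/\lambda)^{1/k}/C$. The opposite inequality is \eqref{action} below. By Theorem \ref{T3}(ii), in the part of \eqref{region} where $\lambda>0$ and $r\ge C\kappa$, the estimate \eqref{main} holds in the reverse direction with $C$ replaced by a small constant. Where the last inequality in \eqref{region} is an equality, the resolvent norm is therefore at least $h^{-M^{1+1/k}/C}$. Hence the logarithmic region cannot be enlarged if one asks for a bound polynomial in $1/h$.

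\medskip\noindent\textit{Remark.} We do not enter the sector that contains the eigenvalues of the $q_j^w$, and we add nothing to the eigenvalue expansions of \cite{HP3}. We do not claim that the remainder in Theorem \ref{T2} is the smallest possible.

\medskip
For operators of principal type, subelliptic resolvent estimates are due to Dencker, Sj\"ostrand and Zworski \cite{DSZ}. The logarithmic enlargement in that case is due to Bordeaux Montrieux \cite{BM}, in a model situation, and to Sj\"ostrand \cite{Sj}. Theorem \ref{T1} is the counterpart of Sj\"ostrand's theorem at a double characteristic. Estimates of the form \eqref{HP} were obtained with $k_0=1$ by H\'erau, Sj\"ostrand and Stolk \cite{HSS} and, for Schr\"odinger operators, by Bellis \cite{Be}; for quadratic operators see \cite{OPP}. The region $z=O(h)$ is treated in \cite{HP2}. Viola \cite{V1,V2} obtained polynomial bounds, also between the eigenvalues, when $|z|/h$ grows slowly. More recently Malkov \cite{Ma} dropped the finiteness of $a^{-1}(0)$ and proved $O(1/h)$ bounds for $r\le O(h)$. In dimension one, exact asymptotics of resolvent norms were found by Bordeaux Montrieux \cite{BM} and by Arnal and Siegl \cite{AS1,AS2}; the $\Lo_X$ are generalised Airy operators in the terminology of \cite{AS2}. We know of no earlier formula like Theorem \ref{T2} for general symbols, or one that is uniform near the critical points of $b$.

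The proofs start from the familiar fact that a wave packet transform turns $P$ into a transport operator; see for instance \cite{Ta}. We keep only the modulus of the transformed function. The real part of the equation then gives the operators $\Lo_X$, and the imaginary part gives the energy constraint, at a point displaced by the logarithmic gradient of the modulus. Bounded exponential weights are used as in \cite{HSS,HP2}. Here they need only be Lipschitz, so we can take the action itself as the weight. The lower bounds on the resolvent come from superpositions of wave packets along a trajectory, a method used by Arnaiz \cite{Ar} for non-selfadjoint operators of finite type.

Section \ref{S2} contains the transport inequality. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} deduces Theorem \ref{T1} and Corollary \ref{C4}. The facts about wave packets that we use are collected in the appendix.

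\section{A weighted transport inequality}\label{S2}

We assume \eqref{class}. A unitary dilation takes $h^{-1}P$ to the Weyl quantization, with parameter $1$, of $h^{-1}p_0(\sqrt hX)+p_*(\sqrt hX;h)$. Replace $z$ by $z/h$. Then $s_P$, $\mu_h$ and $\A$ are divided by $h$, while the time variable and the condition \eqref{FT} are unchanged.

From now on, except in Subsection \ref{S51}, we work in these variables. We write $P=(p+p_*)^w(x,D_x)$, $p=a+ib$, $\Lo_X=\partial_t+a(\Phi_tX)$, and drop the index from $\nu$ and $\mu$. The parameter $h$ survives only in the bounds
\begin{equation}\label{symb}
|\partial^\gamma p|\le C_\gamma h^{(|\gamma|-2)/2}\quad(|\gamma|\ge2),\qquad|\partial^\gamma p_*|\le C_\gamma h^{|\gamma|/2}.
\end{equation}
Since $a\ge0$ has bounded Hessian, $\sqrt a$ is Lipschitz and
\begin{equation}\label{lip}
|\nabla a|\le C\sqrt a,\qquad|a(X+Y)-a(X)|\le C|Y|\sqrt{a(X)}+C|Y|^2 .
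\end{equation}
The flow $\Phi_t$ is complete and preserves $b$ and Lebesgue measure. For $|t|\le2$ it is uniformly Lipschitz, and $|H_b(\Phi_tX)-H_b(X)|\le C|t||\nabla b(X)|$.

The transforms $W$ and $W_\psi$, the Gaussian $\varphi$, the translations $\rho(X)$ and the vector of operators $Z=(y,D_y)$ are defined in the appendix.

\begin{prop}\label{P21}
Let $G\ge0$ be a bounded function on $\R^{2n}$ with Lipschitz constant at most $L$, where $1\le L\le h^{-1/2}$. For $0\ne u\in\Sc$ define, almost everywhere,
\[
f=e^G|Wu|,\qquad Y=\nabla\log|Wu|,\qquad\omega=b-\lambda+\nabla b\cdot Y .
\]
Given $N\ge0$, put
\[
\E=\|e^GW(P-z)u\|+CL\|\sqrt a f\|+CL^2\|f\|+C_N\big(h^{1/2}L^3\|f\|+h^Ne^{\sup G}\|u\|\big).
\]
For suitable constants $C$ and $C_N$, independent of $G$, $u$, $z$ and $h$,
\begin{gather}
\|Yf\|\le CL\|f\|,\label{Y}\\
\|(H_b+a-r-H_bG)f\|^2+\|\omega f\|^2\le\E^2,\label{tr}\\
\int(a-r-H_bG)f^2\,dX\le\E\|f\|.\label{en}
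\end{gather}
\end{prop}

\begin{proof}
Let $F=Wu$ and $F_1=W_{y\varphi}u$. As $F$ is real analytic, it vanishes only on a null set. The weight $G$ varies by at most $1$ from the centre of a ball of radius $1/L$. So Lemma \ref{A1}(i) with $\delta=1/L$, integrated in $X$, gives
\begin{equation}\label{cauchy}
\|e^GW_{Q\varphi}u\|\le C_QL^{\deg Q}\|f\|,\qquad\|\sqrt a\,e^GF_1\|\le CL\big(\|\sqrt af\|+\|f\|\big)
\end{equation}
for polynomials $Q$. In the second bound we used that $\sqrt a$ is Lipschitz. By Lemma \ref{A1}(ii), $|F_1|=|Y||F|$, which proves \eqref{Y}.

We have $WPu(X)=(2\pi)^{-n/2}\big(u,\rho(X)\,\overline{(p+p_*)(X+\cdot)}^{\,w}\varphi\big)$. Expand the symbol at $X$ by Taylor's formula to high order. The affine part of $p$ contributes $pF+\nabla p\cdot W_{Z\varphi}u$. By \eqref{symb}, each other monomial, of degree $j$, has a coefficient $O(h^{(j-2)_+/2})$. By \eqref{cauchy}, its contribution to $e^GWPu$ has norm $O(L^2\|f\|)$ if $j\le2$, and $O(h^{1/2}L^3\|f\|)$ if $j\ge3$. If the order is high enough, the Taylor remainder maps $\varphi$ to a function that is $O(h^N)$ in $\Sc$, uniformly in $X$. By \eqref{windows} it contributes $O(h^Ne^{\sup G}\|u\|)$.

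Since $D_y\varphi=iy\varphi$, we have $W_{Z\varphi}u=(F_1,-iF_1)$. By \eqref{lip} and \eqref{cauchy}, the term $\nabla a\cdot W_{Z\varphi}u$ is also one of the errors allowed in $\E$. Lemma \ref{A1}(ii) gives
\[
i\nabla b\cdot W_{Z\varphi}u=i(b'_x-ib'_\xi)\cdot F_1=\big(H_b\log|F|+i\nabla b\cdot Y\big)F .
\]
Up to the errors above, $e^GW(P-z)u$ therefore equals $e^GF\,(a-r+H_b\log|F|+i\omega)$. The modulus of this function is $|(H_b+a-r-H_bG)f+i\omega f|$, and \eqref{tr} follows. Finally \eqref{en} follows from \eqref{tr} and $\int fH_bf\,dX=0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

The operator $\Lo_X-r$ is real, so real test functions suffice in the definition of $\nu$, and by density we may use compactly supported Lipschitz functions. For such an $f$, with $\alpha(t)=a(\Phi_tX)$,
\begin{equation}\label{1d}
\|\sqrt\alpha f\|^2=((\Lo_X-r)f,f)+r\|f\|^2 .
\end{equation}
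Fix a real even $\chi\in C_0^\infty(-1,1)$ with $\|\chi\|=1$, and let $\chi_\tau=\tau^{-1/2}\chi(\cdot/\tau)$. Since $\int\chi\chi'=0$, we have the usual localization formula
\begin{equation}\label{IMS}
\int\|(\Lo_X-r)(\chi_\tau(\cdot-t')f)\|^2\,dt'=\|(\Lo_X-r)f\|^2+\tau^{-2}\|\chi'\|^2\|f\|^2 .
\end{equation}

\subsection{The lower bound for $s_P$}

Let $\|u\|=1$, $s=\|(P-z)u\|$ and $\Lambda_0=1+|r|+s$. Apply Proposition \ref{P21} with $G=0$, $L=1$, $N=0$. Then $\|f\|=1$, and \eqref{en} reads $\|\sqrt af\|^2\le r+s+C\|\sqrt af\|+C$. Hence
\begin{equation}\label{gard}
s\ge-r-C,\qquad\|\sqrt af\|^2\le C\Lambda_0,\qquad\E\le s+C\sqrt{\Lambda_0}.
\end{equation}

Let $\tilde\nu(X)\ge\nu(X,r)$ be the infimum over test functions supported in $[-2,2]$. Use the same test function at $X$ and at $X+Y$. By \eqref{lip} and \eqref{1d}, for all $X$ and $Y$,
\begin{equation}\label{nulip}
\tilde\nu(X+Y)\le\tilde\nu(X)+C|Y|(\tilde\nu(X)+|r|)^{1/2}+C|Y|^2 .
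\end{equation}

Put $g=(H_b+a-r)f$. For $|t|\le1$, a translate of $t'\mapsto\chi(t')f(\Phi_{t'}X)$ is a test function for $\tilde\nu(\Phi_tX)$. Therefore
\[
\int\chi(t)^2(\tilde\nu^2f^2)(\Phi_tX)\,dt\le\int|\chi(t)g(\Phi_tX)+\chi'(t)f(\Phi_tX)|^2\,dt .
\]
Integration in $X$ gives $\|\tilde\nu f\|^2\le\|g\|^2+\|\chi'\|^2$. By \eqref{tr} and \eqref{gard}, the function $\tilde\mu=(\tilde\nu^2+\omega^2)^{1/2}$ thus satisfies
\[
\int\tilde\mu f^2\,dX\le\|\tilde\mu f\|\le s+C\sqrt{\Lambda_0}.
\]

Now use the point $X+Y(X)$ in the infimum that defines $\mu(z)$. Since $b(X+Y)-\lambda=\omega+O(|Y|^2)$, \eqref{nulip} gives, almost everywhere,
\[
\mu(z)\le\tilde\mu+C|Y|(\tilde\mu+|r|)^{1/2}+C|Y|^2 .
\]
Integrate against $f^2\,dX$ and use the Cauchy--Schwarz inequality and \eqref{Y}. We get $\mu(z)\le s+C\sqrt{1+|r|+s}$. Taking the infimum over $u$ proves the theorem when $s_P(z)\le\mu(z)$.

\subsection{The upper bound for $s_P$}

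Write $\mu=\mu(z)$ and set
\[
\Lambda=1+|r|+\mu,\qquad R^2=1+\mu\Lambda^{-1/2},\qquad\tau=\tau_0\Lambda^{-1/2},
\]
where $\tau_0$ is a small constant. Note that $R^2\le2\Lambda$ and
\begin{equation}\label{goal}
(\mu^2+CR^2\Lambda)^{1/2}\le\mu+C'\sqrt\Lambda .
\end{equation}
We have to show that $s_P(z)\le\mu+C\sqrt\Lambda$.

By the definition of $\mu$, by \eqref{IMS}, and after a translation in time, there are a point $X_0$ and a real normalized $f\in C_0^\infty(-\tau,\tau)$ with
\[
\|(\Lo-r)f\|^2+\beta^2\le\mu^2+C\Lambda,\qquad\Lo=\Lo_{X_0},\quad\beta=b(X_0)-\lambda .
\]
Let $X(t)=\Phi_tX_0$, $\alpha(t)=a(X(t))$ and $K=|\nabla b(X_0)|$. By \eqref{1d} and \eqref{lip}, for $|t|\le1$,
\begin{equation}\label{der}
\|\sqrt\alpha f\|^2\le C\Lambda,\qquad|\alpha'|\le CK\sqrt\alpha,\qquad|\alpha''|\le C(K^2+K\sqrt\alpha).
\end{equation}
Let $R_0$ be a large constant.

\medskip\noindent\emph{Case 1: $K\le R_0R/\tau$.} Then $K^2\le CR^2\Lambda$. We have
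\[
\|(\Lo-r)f\|^2=\|f'\|^2+\int\big((\alpha-r)^2-\alpha'\big)f^2\,dt .
\]
By \eqref{der}, some point $X=X(t)$, $|t|\le\tau$, therefore satisfies $|p(X)-z|^2\le\mu^2+CR^2\Lambda$. At this point $a\le C\Lambda$, so $|\nabla p|^2\le CR^2\Lambda$. In $L^2$,
\[
\rho(X)^*(P-z)\rho(X)\varphi=(p(X)-z)\varphi+\nabla p(X)\cdot Z\varphi+O(1).
\]
The first two terms are orthogonal, and \eqref{goal} gives the required bound.

\medskip\noindent\emph{Case 2: $K>R_0R/\tau$.} Let $\delta=R_0R/K<\tau$. We first smooth $f$ on the scale $\delta$ by setting
\[
f_1(t)=\Big(\int\chi_\delta(t')^2f(t-t')^2\,dt'\Big)^{1/2}.
\]
Then $\|f_1\|=1$ and $f_1$ is supported in $[-2\tau,2\tau]$. It is the $L^2(dt')$ norm of $\chi_\delta(t-t')f(t')$, so $\|f_1'\|\le\|\chi'\|/\delta$. It is also the $L^2(dt')$ norm of $\chi_\delta(t')f(t-t')$, so the Cauchy--Schwarz inequality gives
\[
\|(\Lo-r)f_1\|^2\le\int\chi_\delta(t')^2\big\|(\Lo-r)f+(\alpha(\cdot+t')-\alpha)f\big\|^2\,dt' .
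\]
For $|t'|\le\delta$, \eqref{der} shows that
\[
\|t'\alpha'f\|^2\le CR^2\Lambda,\qquad\|(\alpha(\cdot+t')-\alpha-t'\alpha')f\|\le C(R^2+R\tau\sqrt\Lambda)\le CR^2 .
\]
The cross term between $(\Lo-r)f$ and $t'\alpha'f$ integrates to zero, because $\chi$ is even. Hence $g_1=(\Lo-r+i\beta)f_1$ satisfies
\[
\|g_1\|^2=\|(\Lo-r)f_1\|^2+\beta^2\le\mu^2+CR^2\Lambda ,
\]
and $\|\sqrt\alpha f_1\|^2\le C\Lambda$ by \eqref{1d}.

Let $U(t)$ be the operators \eqref{U} for the curve $X(t)$, and put $u=\int f_1(t)U(t)\varphi\,dt$. Since $\partial_tU=-iU\,\nabla b\cdot Z$, Taylor's formula gives
\[
(P-z)U\varphi=(\alpha-r+i\beta)U\varphi-\partial_tU\varphi+(1+\sqrt\alpha)U\psi_t ,
\]
with $\psi_t$ bounded in $\Sc$. After an integration by parts,
\[
(P-z)u=\int g_1U\varphi\,dt+\int(1+\sqrt\alpha)f_1U\psi_t\,dt .
\]
Apply Lemma \ref{A2} with $\eps=C\tau$. The Fourier transform of $e^{-K^2t^2/4}$ is $\theta\mapsto\gamma_Ke^{-\theta^2/K^2}$, where $\gamma_K=2\sqrt\pi/K$. It lies between $\gamma_K(1-\theta^2/K^2)$ and $\gamma_K$. Plancherel's formula and Schur's test give
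\begin{align*}
\|(P-z)u\|&\le\gamma_K^{1/2}\big((1+C\tau)\|g_1\|+C\sqrt\Lambda\big),\\
\|u\|^2&\ge\gamma_K\big(1-C\tau-\|f_1'\|^2/K^2\big)\ge\gamma_K\big(1-C\tau-\|\chi'\|^2(R_0R)^{-2}\big).
\end{align*}
The constant in the last line does not depend on $\tau_0$ or $R_0$. We fix these two numbers so that the last bracket is at least $1/2$. By \eqref{goal},
\[
s_P(z)\le(1+C\tau+CR^{-2})(\mu+C\sqrt\Lambda)\le\mu+C\sqrt\Lambda ,
\]
since $\tau\mu\le\sqrt\Lambda$ and $\mu R^{-2}\le\sqrt\Lambda$. This completes the proof of Theorem \ref{T2}.

\section{Exponential weights and Gaussian beams}\label{S4}

In this section we prove Theorem \ref{T3}. Constants may depend on $\eta$ but not on $M$, unless this is indicated. We first take $r$ and $|\lambda|/r$ large, depending on $\eta$, and then $h$ small. In the rescaled variables the hypothesis on the action is $\A_+\le M\log(1/h)$.

\subsection{Consequences of the finite type condition}

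Put $\D_T(X)=\sum_{j\le k}T^j|H_b^ja(X)|$ and $\alpha(t)=a(\Phi_tX)$. By \eqref{FT} and Gronwall's lemma, $\D_1(\Phi_tX)\le C\D_1(X)$ for $|t|\le4$. For $0<T\le1$ we have $T^k\D_1\le\D_T$, so Taylor's formula and \eqref{FT} give
\begin{equation}\label{poly}
\alpha(Tt)=\sum_{j\le k}\frac{T^jH_b^ja(X)}{j!}\,t^j+O(T\D_T(X))\quad\text{in }C^1([-4,4]).
\end{equation}
All norms on the polynomials of degree at most $k$ are equivalent. So there is $0<T_0\le1$ such that, for $0<T\le T_0$,
\begin{equation}\label{equiv}
\sup_{|t|\le4T}(\alpha+T|\alpha'|)\le C\D_T(X),\qquad\frac1T\int_0^T\alpha(\pm t)\,dt\ge\frac{\D_T(X)}C\ge\frac{T^k|b(X)|}{C'} .
\end{equation}

Long intervals can be divided into pieces of length between $T_0/2$ and $T_0$. Hence, when $|\lambda|/r$ is large,
\begin{equation}\label{short}
b(X)=\lambda,\quad\frac1t\int_0^t\alpha\le2r\quad\Longrightarrow\quad t\le C(r/|\lambda|)^{1/k}.
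\end{equation}
For $k=0$ this means that there is no such interval. It follows that
\begin{equation}\label{action}
\A(r+i\lambda)\le Cr(r/|\lambda|)^{1/k}.
\end{equation}
Finally, \eqref{equiv} with $T=T_0$ and the bound $\sqrt{\alpha(t)}\le\sqrt{a(X)}+C|\nabla b(X)|$, $|t|\le1$, give
\begin{equation}\label{speed}
|b|\le C(a+|\nabla b|^2).
\end{equation}

\subsection{The upper bound for the resolvent}

Let $\eps=\eta/10$ and let $B\ge1$ be a constant, to be chosen depending on $\eta$. Set
\[
d(X)=\inf_{X'}\big(|X'-X|^2+|b(X')-\lambda|\big)^{1/2},\qquad\hat a=a+Bd^2 .
\]
The function $d$ is $1$-Lipschitz. So $\sqrt{\hat a}$ is Lipschitz, and $\hat a$ satisfies the second inequality in \eqref{lip} with a constant depending on $B$. Our weight is
\[
G(X)=\sup_{t\ge0}I(X,t),\qquad I(X,t)=\int_0^t\big((1+\eps)r-(1-\eps)\hat a(\Phi_{t'}X)\big)\,dt' .
\]

\begin{lemma}\label{L41}
We have $0\le G\le\A_+$ and $H_bG\le(1-\eps)\hat a-(1+\eps)r$ almost everywhere. Moreover, $G$ has a Lipschitz constant $L\ge1$ with
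\[
L^2\le2+C\min\big(r(r/|\lambda|)^{2/k},\A_+\big).
\]
\end{lemma}

\begin{proof}
Suppose that $I(X,t)>0$ and $t\le1$. The mean of $\hat a$ on this piece of trajectory is at most $(1+3\eps)r\le2r$. So there are $t'\in[0,t]$ and $X'$ with
\[
|X'-\Phi_{t'}X|^2+|b(X')-\lambda|\le2r/B,\qquad a(X')\le Cr .
\]
By \eqref{speed}, $|\nabla b(X')|^2\ge|\lambda|/C$. Moving from $X'$ along $\pm\nabla b(X')$, we reach the set $b=\lambda$ within a distance $Cr/(B|\lambda|^{1/2})\le(r/B)^{1/2}$. Thus some trajectory in $b=\lambda$ stays within $C(r/B)^{1/2}$ of the given one during $[0,t]$. By \eqref{lip}, the mean of $a$ along it exceeds the mean along the given one by at most $CrB^{-1/2}$. We fix $B$ so that this is at most $\eps r$. Then \eqref{short} and the definition of $\A_+$ give
\begin{equation}\label{active}
t\le C(r/|\lambda|)^{1/k},\qquad\A_+\ge\int_0^t\big((1+9\eps)r-\hat a(\Phi_{t'}X)\big)\,dt'\ge I(X,t)+6\eps rt .
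\end{equation}
A piece of length $t>1$ with $I>0$ would contain one of length between $1/2$ and $1$ with $I>0$, contradicting \eqref{active}. So \eqref{active} holds whenever $I(X,t)>0$. In particular $G\le\A_+$.

Let $t_1$ be the smaller of $C(r/|\lambda|)^{1/k}$ and $\A_+/(6\eps r)$. If $I(X,t)>0$, then $t\le t_1$, and \eqref{lip} for $\hat a$ gives
\[
I(X+Y,t)\ge I(X,t)-Ct_1(\sqrt r\,|Y|+|Y|^2).
\]
The same inequality follows for $G$. By subdividing segments, $G$ is Lipschitz with constant $Ct_1\sqrt r$, which gives the bound on $L$. Finally, $G(X)\ge I(X,t)+G(\Phi_tX)$ for $t\ge0$. Differentiating at $t=0$ gives the bound on $H_bG$.
\end{proof}

Apply Proposition \ref{P21} with this weight, at the point $z'=r'+i\lambda$. This is allowed for small $h$, since $L^2=O_M(\log(1/h))$. Taking $X'=X+Y(X)$ in the definition of $d$ gives $d^2\le|\omega|+C|Y|^2$. By \eqref{Y} and \eqref{tr}, $\int d^2f^2\le C\E\|f\|$. Add $B$ times this inequality to \eqref{en} and use Lemma \ref{L41}. We obtain
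\[
\eps\int(a+r)f^2\,dX\le\int(\hat a-r'-H_bG)f^2\,dX\le C\E\|f\| .
\]
The ratio $L^2/r$ is as small as we wish, and $h^{1/2}L^3\to0$. So the terms of $\E$ that contain $f$ are absorbed by the left hand side. Since $\|f\|\ge\|u\|$,
\[
r\|u\|\le Ce^{\A_+}\big(\|(P-z')u\|+C_Nh^N\|u\|\big).
\]
With $N>M$ the last term is absorbed as well, and $s_P(z')\ge re^{-\A_+}/C$.

The adjoint of $P$ satisfies the same hypotheses at $\bar z$, with the same action. By the last paragraph of the appendix, $z'$ is in the resolvent set. This proves (i).

\subsection{The lower bound for the resolvent}

Assume that $\A_-\ge1$. By \eqref{action}, $k\ge1$.

\medskip\noindent\emph{Choice of a trajectory.} Take a trajectory in $b=\lambda$ and an interval $J$ with
\[
\int_J((1-\eta)r-\alpha)\,dt\ge\A_--\tfrac12\ge\tfrac12 .
\]
By \eqref{short}, $|J|\le T_0$. Put the origin of time at a point of $J$ where $\alpha\le(1-\eta)r$. At this point define $T$ by $\D_T=C_1r$, where $C_1$ is a large constant. Then $T\le C(r/|\lambda|)^{1/k}$. By \eqref{equiv} we can fix $C_1$ so that the means of $\alpha$ on $[0,t]$ and on $[-t,0]$ are at least $4r$ for $T\le t\le T_0$. The mean on $J$ is less than $r$, so $J\subset[-T,T]$. It follows that $rT\ge1/4$.

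On $[-4T,4T]$ we have $\alpha+T|\alpha'|\le Cr$. Hence $\alpha\le(1-\eta/2)r$ on $J'=[-c\eta T,c\eta T]$, and
\[
\int_{J\cup J'}(r-\alpha)\,dt\ge\A_*:=\A_--\tfrac12+c\eta^2rT .
\]
As $\A_*\le\A_+$, this also shows that $rT=O_M(\log(1/h))$.

Let $t_-$ be the left endpoint of $J\cup J'$, and let $t_+=T$. The function $t\mapsto\int_{t_-}^t(r-\alpha)$ vanishes at $t_-$, is at most $2rT-4rT<0$ at $t_+$, and reaches the value $\A_*$ in between. It therefore has an interior maximum, where $\alpha=r$. We move the origin of time to that point, which we call $X_0$. Then
\begin{equation}\label{ends}
p(X_0)=z,\qquad\int_0^{t_\pm}(r-\alpha)\,dt\le-\A_*\le-\tfrac12 .
\end{equation}
Moreover $\alpha\le Cr$ on $J_0=[t_--1/(4r),\,t_++1/(4r)]$, an interval of length at most $4T$.

Let $K=|\nabla b(X_0)|$. By \eqref{speed}, $K^2\ge|\lambda|/C$. So
\[
\eps_1=T+r^{-1/2}+r^{1/2}/K
\]
is as small as we wish. On $J_0$ we have $|\alpha-r|\le C\min(r,K\sqrt r\,|t|)$. With \eqref{ends} this gives
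\begin{equation}\label{room}
|t_\pm|\ge c/r,\qquad K|t_\pm|\ge c\,\eps_1^{-1/2}.
\end{equation}

\medskip\noindent\emph{The beam.} We solve $(\partial_t+P-z)w=0$ on $J_0$, to high order in $h$, by a Gaussian beam with a real centre, as in \cite{GS,Ar}. We look for
\[
w(t)=e^{\Theta(t)}U(t)\psi_t,\qquad\Theta(t)=\int_0^t\big(z-p(X(t'))\big)\,dt',\qquad\psi_t(y)=Q_t(y)e^{i\Gamma(t)y\cdot y/2}.
\]
Here $X(t)$ is a real curve with $X(0)=X_0$, and $U$ is given by \eqref{U}. The matrix $\Gamma$ is symmetric with $\Gamma(0)=i$, and $Q_t$ is a polynomial with $Q_0=\pi^{-n/4}$. Write $\dot X=H_b(X)+v$, $v=(v_x,v_\xi)$. Then
\begin{equation}\label{frame}
(\partial_t+P-z)w=e^\Theta U\big(\partial_t+\nabla a(X)\cdot Z+i\sigma(v,Z)+\mathcal R_t^w\big)\psi_t ,
\end{equation}
where $\mathcal R_t$ is $(p+p_*)(X(t)+\cdot)$ minus the affine part of $p$ at $X(t)$.

Conjugation by the Gaussian replaces $D_y$ by $D_y+\Gamma y$. We cancel the resulting multiplications by linear and quadratic functions of $y$ by imposing
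\[
a'_x+iv_\xi+\Gamma(a'_\xi-iv_x)=0,\qquad i\dot\Gamma y\cdot y+p''(X)(y,\Gamma y)\cdot(y,\Gamma y)=0 .
\]
For $\Gamma$ near $i$, the real part of the first equation determines $v_x$, and the imaginary part determines $v_\xi$. We get a real vector with $|v|\le C|\nabla a(X)|$. The system for $(X,\Gamma)$ thus has a solution on $J_0$ with $\Gamma=i+O(T)$. By \eqref{lip} and Gronwall's lemma, $|X(t)-\Phi_tX_0|\le C\sqrt r\,|t|$. Consequently $|v|+|\nabla a(X)|\le C\sqrt r$ and
\begin{equation}\label{beam}
|\dot X-H_b(X_0)|\le C\eps_1K,\qquad|\dot\Theta|\le CK\sqrt r\,|t|,\qquad\Re\Theta=\int_0^t(r-\alpha)+O(rt^2).
\end{equation}
For the second bound, note that the derivatives of $a$ and $b$ along the curve are $\nabla a\cdot\dot X$ and $\nabla b\cdot v$.

By \eqref{symb}, the equation that remains for $Q$ has the form
\[
\Big(\partial_t+(a'_\xi-iv_x)\cdot D_y+\mathcal C_0+\sum_{j\ge1}h^{j/2}\mathcal C_j\Big)Q=0 .
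\]
The $\mathcal C_j$ are differential operators with polynomial coefficients, bounded uniformly in $t$ and $h$, and $\mathcal C_j$ raises the degree by at most $3j$. Put $\Xi=1+\sqrt r\,T$, so that $\Xi^2=O_M(\log(1/h))$. On polynomials $\sum c_\gamma y^\gamma$ of bounded degree, use the norm $\sum|c_\gamma|\Xi^{|\gamma|}$. In this norm $(a'_\xi-iv_x)\cdot D_y$ is $O(1/T)$ and $\mathcal C_j$ is $O(\Xi^{3j})$. The evolution generated by the terms with $j=0$ is therefore bounded on $J_0$.

Solving by iteration, we find $Q=\sum_{j<N}h^{j/2}Q^{(j)}$, where $Q^{(j)}$ has degree at most $3j$ and norm $O(\Xi^{3j})$, and $Q^{(0)}=\pi^{-n/4}+O(T)$. For small $h$,
\begin{equation}\label{res}
Q=\pi^{-n/4}+O(\eps_1'),\qquad(\partial_t+P-z)w=e^\Theta U\tilde\psi_t,\qquad\tilde\psi_t=O(h^{N/3})\ \text{in }\Sc .
\end{equation}
Here $\eps_1'=\eps_1+h^{1/4}$, and the first estimate refers to the coefficients.

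\medskip\noindent\emph{The quasimode.} Let $\chi_0\in C_0^\infty(J_0;[0,1])$ be equal to $1$ on $[t_-,t_+]$, with $|\chi_0'|\le Cr$. Put $u=\int\chi_0w\,dt$. On the support of $\chi_0'$, \eqref{ends} and \eqref{beam} give
\[
\Re\Theta\le-\A_*+C+CrT^2\le-\A_-+C ,
\]
provided that $T$ is small compared with $\eta^2$. On all of $J_0$, $\Re\Theta\le CrT=O_M(\log(1/h))$. Choose $N$ large, depending on $M$. Then \eqref{res}, an integration by parts and Lemma \ref{A2}(i) give
\begin{equation}\label{num}
\|(P-z)u\|^2\le CK^{-1}re^{-2\A_-}.
\end{equation}

To bound $\|u\|$ from below, let $|t'|\le c/(2r)$, with $c$ as in \eqref{room}. Then $|e^{\Theta(t')}|\ge1/C$. With $\theta=K(t-t')$, \eqref{beam} gives
\[
|\Theta(t)-\Theta(t')|\le C\eps_1(|\theta|+\theta^2).
\]
Since $\psi_t$ is a polynomial close to $\pi^{-n/4}$ times a Gaussian close to $e^{-y^2/2}$, a Gaussian integration gives $|(\rho(Y)(\psi_t-\varphi),\varphi)|\le C\eps_1'e^{-|Y|^2/8}$. Together with Lemma \ref{A2}(ii), this yields
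\[
(U(t)\psi_t,U(t')\varphi)=e^{-\theta^2/4}+O(\eps_1'e^{-c\theta^2}).
\]
By \eqref{room}, $\chi_0(t)=1$ for $|\theta|\le c\eps_1^{-1/2}/2$. Integrating in $t$, we obtain
\[
e^{-\Theta(t')}(u,U(t')\varphi)=K^{-1}\big(2\sqrt\pi+O(\eps_1')\big).
\]
So $|(u,U(t')\varphi)|\ge1/(CK)$ on an interval of length $c/r$. The dual form of Lemma \ref{A2}(i) is $\int|(u,U(t')\varphi)|^2\,dt'\le CK^{-1}\|u\|^2$. Hence $\|u\|^2\ge1/(CrK)$. Comparing with \eqref{num}, we get $s_P(z)\le Cre^{-\A_-}$. This proves (ii) and completes the proof of Theorem \ref{T3}.

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C4}}\label{S5}

\subsection{Double characteristics}\label{S51}

We return to the original variables and to the hypotheses of Theorem \ref{T1}. Since $p_0$ vanishes to second order at $X_j$,
\[
H_b^la(X_j+Y)=H_{\Im q_j}^l\Re q_j(Y)+O(|Y|^3)\qquad\text{for every }l .
\]
By \eqref{quad}, $\sum_{l\le k}|H_b^la|\asymp|Y|^2$ near $X_j$. So the inequality \eqref{FT} holds near $X_j$.

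Let $\chi_1\in C_0^\infty(\R^{2n};[0,1])$ be equal to $1$ exactly on a union of small closed balls centred at the $X_j$. Let $\widetilde P$ have the symbol $\chi_1P+1-\chi_1$. It satisfies \eqref{class}. Its principal symbol agrees with $p_0$ to infinite order where $\chi_1=1$, has positive real part elsewhere, and equals $1$ near infinity. By compactness it satisfies \eqref{FT}, and it vanishes only at the $X_j$.

To prove \eqref{transfer}, take $\chi_2\in C_0^\infty(\R^{2n};[0,1])$, equal to $1$ near the $X_j$ and supported in the open balls. For small $|z|$, $P-z$ is elliptic near the support of $1-\chi_2$. For $\|u\|=1$, the elliptic parametrix \cite{DS} gives
\[
\|(1-\chi_2^w)u\|+h^{-1}\|[P,\chi_2^w]u\|\le C\|(P-z)u\|+O(h^\infty).
\]
Also $(\widetilde P-P)\chi_2^w=O(h^\infty)$ and $\|\chi_2^w\|\le1+O(h)$. Using $\chi_2^wu$ as a test function for $\widetilde P$, we find
\[
s_{\widetilde P}(z)\big(1-Cs_P(z)-O(h^\infty)\big)\le(1+Ch)s_P(z)+O(h^\infty).
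\]
The same holds with $P$ and $\widetilde P$ exchanged. A coherent state at $X_1$ shows that $s_P(z)$ and $s_{\widetilde P}(z)$ are at most $|z|+Ch$. This proves \eqref{transfer}.

Now let $z$ satisfy \eqref{region}, with $C$ large; note that $\kappa\le|z|$. If $|\lambda|\le|z|/2$, then $r\le-|z|/2$, and \eqref{gard} gives $s_{\widetilde P}(z)\ge|z|/4\ge\kappa/4$.

Otherwise put $r_1=\max(r,c\kappa)$, where $c>0$ is a small constant chosen before $C$. Then $r_1/h$ and $|\lambda|/r_1$ are as large as Theorem \ref{T3} requires for $\eta=1/2$. By \eqref{action}, which is invariant under the rescaling,
\[
\A(\tfrac32r_1+i\lambda)\le C'r_1(r_1/|z|)^{1/k}\le C'h+C'r_+(r_+/|z|)^{1/k}=O_M\big(h\log(1/h)\big).
\]
Apply Theorem \ref{T3}(i) with $r_1$ in place of $r$ and with $z'=z$. In both cases, $1/s_{\widetilde P}(z)$ is bounded by the right hand side of \eqref{main}. That bound is polynomial in $1/h$, so by \eqref{transfer} it also holds for $1/s_P(z)$.

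The same argument applies to $P^*$ at $\bar z$. By ellipticity at infinity, $P-z:H(m)\to L^2$ is Fredholm, and its kernel and that of its adjoint lie in $\Sc$. It is therefore bijective. This proves Theorem \ref{T1}.

\subsection{The imaginary axis}

We use the rescaled variables again. Let $e=\sum_{j\le k}|H_b^ja|^{1/(j+1)}$. Up to constants, the conditions $e\le1/T$ and $\D_T\le1/T$ are equivalent. By Theorem \ref{T2}, $1+s_P(i\lambda)\asymp1+\mu(i\lambda)$. Since $\nu$ and $b$ are constant along trajectories, Corollary \ref{C4}(i) will follow from
\[
1+\nu(X,0)\asymp1+\inf_te(\Phi_tX).
\]

Let $T=\min(T_0,1/e(X))$. The test function $\chi_T$ and \eqref{equiv} give $\nu(X,0)\le C(1/T+\D_T(X))\le C(1+e(X))$.

Conversely, suppose that $\nu(X,0)<1/T$, with $T$ small. By \eqref{IMS}, after moving $X$ along its trajectory, there is a real normalized $f$ supported in $[0,T]$ with $\|\Lo_Xf\|\le C/T$. Then $\int\alpha f^2\le C/T$ by \eqref{1d}. Also $f^2\le2C/T$, because $(f^2)'\le2f\Lo_Xf$. By Chebyshev's inequality, $\alpha\le2C/T$ on a subset of $[0,T]$ of measure at least $T/C'$. This subset contains $k+1$ points at mutual distances at least $T/C''$. Lagrange interpolation in \eqref{poly} gives $\D_T\le C/T+CT\D_T$, and so $e(X)\le C/T$. This proves (i).

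For (ii), let $p=q$, which satisfies \eqref{FT} by \eqref{quad}. For small $T>0$ put
\[
N_T(X)=\int_0^Ta(\Phi_tX)\,dt,\qquad B_\pm(T)=\max\{\pm b(X):N_T(X)\le1\}\ge0 .
\]
By \eqref{equiv}, the conditions $e\le1/T$ and $N_T\le1$ are equivalent up to constants. Let $\pm\lambda>0$. By (i), $s_P(i\lambda)\le1/T$ implies $|\lambda|\le C(1/T+B_\pm(T))$. Conversely, $|\lambda|\le1/T+B_\pm(T)$ implies $s_P(i\lambda)\le C/T$, because $\pm b$ takes every value between $0$ and $B_\pm(T)$ on the ellipsoid $N_T\le1$. It remains to show that $1/T+B_\pm(T)\asymp T^{-m_\pm}$.

Choose subspaces $E_j$ with $V_{j-1}=V_j\oplus E_j$, $0\le j\le k_0$. Write $X=\sum X^{(j)}$ with $X^{(j)}\in E_j$, and set $\Delta_TX=\sum T^{-j}X^{(j)}$. With $A$ and $H$ as in the introduction,
\[
\lim_{T\to0}T^{-1}N_T(\Delta_TX)=\int_0^1\Big|\sum_j\frac{t^j}{j!}AH^jX^{(j)}\Big|^2dt .
\]
This form is positive definite, since $AH^j$ is injective on $E_j$. Therefore
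\[
B_\pm(T)\asymp T^{-2k_0-1}\max_{|X|\le1}\big(\pm T^{2k_0}b(\Delta_TX)\big).
\]
The form $T^{2k_0}b(\Delta_TX)$ is a polynomial in $T$ and equals $b(X^{(k_0)})$ at $T=0$. By Rellich's theorem \cite[Chapter II, \S6]{Ka}, the eigenvalues of a real symmetric matrix that depends analytically on one real parameter can be labelled analytically. So for small $T>0$ the maximum is either $0$ or comparable to $T^l$ for an integer $l\ge0$. In the first case $m_\pm=1$, and in the second $m_\pm=\max(1,2k_0+1-l)$. We have $l=0$ exactly when $\pm b$ takes a positive value on $E_{k_0}=V_{k_0-1}$.

The same bounds hold for the adjoint, so $i\lambda$ is in the resolvent set for large $|\lambda|$. This proves (ii). For the Fokker--Planck symbol, take $E_0=\{x_1=\xi_1=0\}$ and $E_1=\{x_2=\xi_2=0\}$. Then $b(\Delta_TX)=T^{-1}b(X)$, so $l=1$ and $m_\pm=2$.

\appendix
\section{Appendix on wave packets}

For $X=(x,\xi)$ put $\rho(X)u(y)=e^{i\xi\cdot(y-x/2)}u(y-x)$. Let $Z=(y,D_y)$, $\varphi(y)=\pi^{-n/4}e^{-y^2/2}$ and $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$. Scalar products are linear in the first variable. Define
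\[
W_\psi u(X)=(2\pi)^{-n/2}(u,\rho(X)\psi),\qquad W=W_\varphi .
\]
We use the following standard facts \cite[Chapters 1 and 2]{Fo}. The map $W$ is an isometry from $L^2(\R^n)$ into $L^2(\R^{2n})$ and takes $\Sc$ into $\Sc$. We have
\[
\rho(X)^*c^w\rho(X)=c(X+\cdot)^w,\qquad(\rho(X)\varphi,\varphi)=e^{-|X|^2/4}.
\]
The function $(\rho(X)\psi,\psi')$ decreases rapidly in $X$, uniformly for $\psi,\psi'$ in a bounded subset of $\Sc$. If $\psi_X$ is bounded in $\Sc$, the identity $u=W^*Wu$ and Schur's test therefore give
\begin{equation}\label{windows}
\int|(u,\rho(X)\psi_X)|^2\,dX\le C\|u\|^2 .
\end{equation}
Along a curve $X(t)$, direct differentiation gives
\begin{equation}\label{drho}
\partial_t\rho(X)=i\rho(X)\big(\sigma(\dot X,Z)+\tfrac12\sigma(\dot X,X)\big).
\end{equation}
We set
\begin{equation}\label{U}
U(t)=\exp\Big(-\frac i2\int_0^t\sigma(\dot X,X)\,dt'\Big)\rho(X(t)),\qquad\text{so that}\quad\partial_tU=iU\sigma(\dot X,Z).
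\end{equation}
Note that $\sigma(H_b,Z)=-\nabla b\cdot Z$.

\begin{lemma}\label{A1}
{\rm(i)} If $Q$ is a polynomial of degree $j$ and $0<\delta\le1$, then
\[
|W_{Q\varphi}u(X)|^2\le C_Q\,\delta^{-2j-2n}\int_{|Y|\le\delta}|Wu(X+Y)|^2\,dY .
\]
{\rm(ii)} Where $Wu\ne0$, we have $W_{y\varphi}u/Wu=(\partial_x+i\partial_\xi)\log|Wu|$.
\end{lemma}

\begin{proof}
Let $\varphi_\gamma$ be the Hermite functions. For $Y=(y,\eta)$ and $\zeta=(y+i\eta)/\sqrt2$, we have $\rho(Y)\varphi=e^{-|Y|^2/4}\sum_\gamma(\gamma!)^{-1/2}\zeta^\gamma\varphi_\gamma$. Hence
\[
e^{|Y|^2/4}|Wu(X+Y)|=\Big|\sum_\gamma(\gamma!)^{-1/2}\bar\zeta^\gamma\,W_{\varphi_\gamma}u(X)\Big| .
\]
The monomials are orthogonal on the ball $|Y|\le\delta$, and $Q\varphi$ is a combination of the $\varphi_\gamma$ with $|\gamma|\le j$. This gives (i). By \eqref{drho} and $D_y\varphi=iy\varphi$, along a curve we have $\partial_tWu=(\dot x-i\dot\xi)\cdot W_{y\varphi}u-\frac i2\sigma(\dot X,X)Wu$. Dividing by $Wu$ and taking real parts gives (ii).
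\end{proof}

\begin{lemma}\label{A2}
Suppose that $|\dot X(t)-v_0|\le\eps K$ on an interval, where $|v_0|=K>0$ and $\eps\le1/2$. On this interval:
\begin{itemize}
\item[(i)] if $\psi_t$ is bounded in $\Sc$, then $\|\int g(t)U(t)\psi_t\,dt\|^2\le CK^{-1}\|g\|_{L^2}^2$;
\item[(ii)] $|(U(t)\varphi,U(t')\varphi)-e^{-K^2(t-t')^2/4}|\le C\eps e^{-cK^2(t-t')^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{drho} and \eqref{U}, $U(t')^*U(t)=e^{i\vartheta}\rho(X(t)-X(t'))$, where
\[
\vartheta=-\frac12\int_{t'}^t\sigma\big(\dot X(t''),X(t'')-X(t')\big)\,dt''=O\big(\eps K^2(t-t')^2\big).
\]
The estimate uses $\sigma(v_0,v_0)=0$. Also $|X(t)-X(t')|/(K|t-t'|)$ lies between $1-\eps$ and $1+\eps$. This gives (ii). It also gives $|(U(t)\psi_t,U(t')\psi_{t'})|\le C(1+K|t-t'|)^{-2}$, and (i) follows by Schur's test.
\end{proof}

Finally, we check that under \eqref{class} the closure of $P$ from $\Sc$ is its maximal realization. Let $\chi\in C_0^\infty(\R^{2n})$ be equal to $1$ near $0$. The operators $\chi(\delta X)^w$ map $L^2$ into $\Sc$ and tend strongly to the identity as $\delta\to0$. Their commutators with $P$ have symbols bounded in $S(1)$ and tend to $0$ on $\Sc$, so they tend to $0$ strongly. Thus $\Sc$ is a core for the maximal realization of $P$, and likewise for $P^*$. It follows that $z$ is in the resolvent set exactly when $s_P(z)>0$ and $s_{P^*}(\bar z)>0$.

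\end{document}
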